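\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bif}{\mathrm{bif}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}

\title[Entropy of the bifurcation measure]{The entropy of the bifurcation measure, without Yomdin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Th\'elin, Gauthier and Vigny attached an entropy to the critical orbits of a holomorphic family of rational maps, and proved that the bifurcation measure maximizes it. Their proof rests on an extension of Yomdin's volume estimate. We give a short proof that uses no Yomdin theory. An explicit maximum of plurisubharmonic functions extends a potential from a dynamical ball to a ball of fixed size, and the Chern--Levine--Nirenberg inequality then bounds the measure of the dynamical ball.

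The proof covers arbitrary marked points in families of endomorphisms of $\P^q$ and gives an explicit error term. It also applies to H\'enon maps and to the trace measures of Green currents.
\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Bifurcation measure, bifurcation entropy, dynamical balls, plurisubharmonic functions.
\medskip

\noindent\textbf{Mathematics Subject Classification (2020):} 37F46, 37B40, 37F80, 32U40.

\tableofcontents

\section{Introduction}

For an endomorphism of $\P^q$ of degree $d\geq2$, entropy is governed by the Green current:
\begin{itemize}
\item the topological entropy is at most $q\log d$ (Gromov \cite{Gr});
\item the top power of the Green current is an invariant measure with this entropy (Forn{\ae}ss and Sibony \cite{FS});
\item no other invariant probability measure reaches this value (Briend and Duval \cite{BD}).
\end{itemize}

Parameter spaces carry similar objects. Let $\Lambda$ be a complex manifold of dimension $m\geq1$, and let $\hat f(\lambda,z)=(\lambda,f_\lambda(z))$ be a holomorphic family of rational maps of degree $d\geq2$ over $\Lambda$. Suppose that the critical points are given by holomorphic maps $c_1,\dots,c_{2d-2}:\Lambda\to\P^1$. The role of the Green current is played by DeMarco's bifurcation current $T_\bif$ \cite{DeM}. Its top power $\mu_\bif:=T_\bif^m$ is the bifurcation measure of Bassanelli and Berteloot \cite{BB}. De Th\'elin, Gauthier and Vigny \cite{DGV} showed that $\mu_\bif$ also has maximal entropy. The purpose of this article is to give an elementary proof of their theorem.
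\medskip

We first recall their definitions. Two parameters are compared through their critical orbits, by the pseudo-distance
\[
d_n(\lambda,\lambda'):=\max_j\ \max_{0\leq i<n}\ \dist\big(f^i_\lambda(c_j(\lambda)),f^i_{\lambda'}(c_j(\lambda'))\big),
\]
where $\dist$ is the Fubini--Study distance. Write $B_n(\lambda,\eps):=\{d_n(\cdot,\lambda)<\eps\}$. A set is \emph{$(d_n,\eps)$-separated} if $d_n\geq\eps$ on each pair of its distinct points. Let $N_n(X,\eps)$ be the largest cardinality of such a subset of $X$.

\begin{definition}\label{def:top}
The \emph{bifurcation entropy} of a nonempty set $X\Subset\Lambda$ is
\[
h_\bif(\hat f,X):=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log N_n(X,\eps).
\]
Its supremum over compact sets is denoted by $h_\bif(\hat f)$.
\end{definition}

\begin{Theorem}[\cite{DGV}]\label{A}
One has $h_\bif(\hat f)\leq m\log d$. If $1\leq l\leq m$ and the compact set $K$ does not meet $\supp(T_\bif^l)$, then $h_\bif(\hat f,K)\leq(l-1)\log d$.
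\end{Theorem}

No dynamical system acts on $\Lambda$, so the entropy of a measure is defined by counting orbits, in the manner of Katok \cite{Ka}.

\begin{definition}\label{def:met}
Let $\nu$ be a positive Radon measure on $\Lambda$ and $K$ a compact set with $\nu(K)>0$. The \emph{metric bifurcation entropy} of $\nu$ in $K$ is
\[
h_{\nu,\bif}(\hat f,K):=\sup_{0<\kappa<\nu(K)}\inf\big\{h_\bif(\hat f,X)\,;\ X\subset K\text{ Borel},\ \nu(X)>\nu(K)-\kappa\big\}.
\]
Its supremum over all such $K$ is denoted by $h_{\nu,\bif}(\hat f)$.
\end{definition}

The main theorem is the following.

\begin{Theorem}[\cite{DGV}]\label{B}
Every compact set $K$ with $\mu_\bif(K)>0$ satisfies
\[
h_{\mu_\bif,\bif}(\hat f,K)=m\log d.
\]
Hence $h_{\mu_\bif,\bif}(\hat f)=h_\bif(\hat f)=m\log d$ as soon as $\mu_\bif\neq0$.
\end{Theorem}

The difficulty is to show that the balls $B_n(\lambda,\eps)$ have measure at most about $d^{-mn}$. We obtain this with an explicit error term.

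\begin{Theorem}\label{C}
For each compact set $K$ there are $C,\eps_0>0$ such that
\[
\mu_\bif\big(K\cap B_n(\lambda,\eps)\big)\leq C\,d^{-mn}\exp\Big(\frac{Cn}{|\log\eps|}\Big)
\]
for all $\lambda\in\Lambda$, $n\geq1$ and $0<\eps<\eps_0$.
\end{Theorem}

In \cite{DGV} the error is $e^{\gamma n}$, with $\gamma$ arbitrarily small when $\eps$ is small. It is obtained by repeated integration by parts against dynamical cut-off functions. This produces mixed volumes, which are estimated by an extension of Yomdin's theorem \cite{Yo,Gr2} to a product space. That proof therefore depends on the Yomdin--Gromov parametrization of semialgebraic sets, and we know of no earlier proof that avoids it. Yomdin's theorem had already been used to compute the entropy of a measure in complex dynamics by Bedford and Smillie \cite{BS3}. For real analytic maps, refined parametrizations bound the rate of local volume growth by $O(\log|\log\eps|/|\log\eps|)$; see Binyamini and Novikov \cite{BN}.
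\medskip

Our argument is as follows. On $B_n(\lambda,\eps)$, the current $d^nT_\bif$ has a potential $w$ which is bounded independently of $n$. If $w$ were plurisubharmonic (psh) on a ball of fixed size, the Chern--Levine--Nirenberg inequality would give Theorem~\ref{C} with no error at all. So we extend $w$ to such a ball, by the formula
\[
W=\max\big(w,\ \theta g_{n-1},\ \theta^2g_{n-2},\ \dots,\ \theta^ng_0\big).
\]
Here $g_i$ is the logarithm of the distance to the reference orbits at time $i$, normalized and truncated so as to take values in $[0,1]$. Wherever one term may fail to be psh, the next term is strictly larger, so $W$ is psh. Uniform continuity of $\hat f$ is enough to arrange this with $\theta=1+O(1/|\log\eps|)$. Since $W\leq\theta^n$, Theorem~\ref{C} follows.

Gluing psh functions by a maximum is a classical device. To our knowledge, this weighted gluing along an orbit (Lemma~\ref{extension}) and its use in place of Yomdin's theorem are new. The other ingredients are not. The plan of deducing Theorem~\ref{B} from a bound on dynamical balls is that of \cite{DGV}. Theorem~\ref{A} is proved, as in \cite{DGV}, by Gromov's volume argument \cite{Gr} in the local form due to De Th\'elin \cite{dT} and Dinh \cite{Di}; we only shorten the computation. No result of \cite{DGV} is used.
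\medskip

Section~\ref{prelim} contains two lemmas on psh functions. In Section~\ref{bifurcation} we prove the three theorems, more generally for marked points in families of endomorphisms of $\P^q$ and for all powers of the bifurcation current. Section~\ref{higher}, which is not needed for these proofs, gives two applications to dynamics in several variables.

\section{Preliminaries}\label{prelim}

We set $dd^c=\frac i\pi\partial\bar\partial$. The open unit ball of $\C^m$ is $\B$, and $\beta:=dd^c|z|^2$, so that $\int_{t\B}\beta^m=(2t^2)^m$. We use two classical facts, both found in \cite[Chapter III]{Dem}.
\begin{itemize}
\item (Bedford--Taylor.) For continuous psh functions $\varphi_1,\dots,\varphi_l$, the rule $dd^c\varphi\wedge S:=dd^c(\varphi S)$ defines a positive closed current $dd^c\varphi_1\wedge\dots\wedge dd^c\varphi_l$. It is symmetric and multilinear, and on any open set it depends only on the restrictions of the $dd^c\varphi_i$ to that set.
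\item (Lelong.) Let $Z$ be a closed $m$-dimensional complex submanifold of a ball of radius $t$ in $\C^N$, passing through the center. Then $\int_Z(dd^c|z|^2)^m\geq(2t^2)^m$, whatever $N$ is.
\end{itemize}

\subsection{A Chern--Levine--Nirenberg lemma}
The following is a standard form of the inequality of \cite{CLN}.

\begin{lemma}\label{CLN}
Let $\varphi,\psi$ be continuous psh functions on $2\B$ with $|\varphi-\psi|\leq M$. For $1\leq l\leq m$,
\[
\int_\B(dd^c\varphi)^l\wedge\beta^{m-l}\leq\int_{2\B}(dd^c\psi+M\beta)^l\wedge\beta^{m-l}.
\]
In particular, if $|\varphi|\leq M$, the left-hand side is at most $8^mM^l$.
\end{lemma}

\begin{proof}
Put $\psi_1:=\psi+M(|z|^2-2)$ and $\varphi_1:=\max(\varphi,\psi_1)$. Then $\varphi_1=\varphi$ on $\B$, and $\varphi_1=\psi_1$ where $|z|^2\geq3$. Thus $(dd^c\varphi_1)^l-(dd^c\psi_1)^l$ is the $dd^c$ of the compactly supported current
\[
(\varphi_1-\psi_1)\sum_{s=0}^{l-1}(dd^c\varphi_1)^s\wedge(dd^c\psi_1)^{l-1-s}.
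\]
By Stokes' theorem, the positive measures $(dd^c\varphi_1)^l\wedge\beta^{m-l}$ and $(dd^c\psi_1)^l\wedge\beta^{m-l}$ have the same mass on $2\B$. The first one equals $(dd^c\varphi)^l\wedge\beta^{m-l}$ on $\B$, which gives the inequality. For the last assertion, take $\psi=0$.
\end{proof}

\subsection{A dynamical extension lemma}
In the applications, $r_i$ will be the distance to a reference orbit at time $i$, truncated at $1$. We allow psh functions to be identically $-\infty$ on a component.

\begin{lemma}\label{extension}
Let $D$ be a complex manifold, $n\geq1$ and $0<\eps<\eta<1$. Let $r_0,\dots,r_n,w:D\to[0,1]$ be continuous functions such that
\begin{enumerate}
\item[(a)] $\log r_i$ is psh on $\{r_i<1\}$ for $i<n$, and $w$ is psh on $\{r_n<1\}$;
\item[(b)] $r_0<1$ on $D$, and $\{r_i\leq\eta\}\subset\{r_{i+1}<1\}$ for $i<n$.
\end{enumerate}
Set
\[
\theta:=\frac{\log(1/\eps)}{\log(\eta/\eps)}>1.
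\]
Then there is a continuous psh function $W:D\to[0,\theta^n]$ which equals $w$ on the open set $\{r_0<\eps,\dots,r_{n-1}<\eps\}$.
\end{lemma}

\begin{proof}
Define
\[
g_i:=\frac{\log^+(r_i/\eps)}{\log(1/\eps)}\quad(i<n),\qquad g_n:=w,\qquad W:=\max_{0\leq i\leq n}\theta^{n-i}g_i.
\]
Each $g_i$ is continuous, takes values in $[0,1]$, and is psh on $\{r_i<1\}$. So $W$ is continuous and $0\leq W\leq\theta^n$. Where $r_0,\dots,r_{n-1}<\eps$, the functions $g_0,\dots,g_{n-1}$ vanish and $W=w$.

Fix $x\in D$ and suppose that $r_i(x)=1$. By (b), $i\geq1$ and $r_{i-1}(x)>\eta$. Hence $g_{i-1}(x)>1/\theta$, and
\[
\theta^{n-i+1}g_{i-1}(x)>\theta^{n-i}\geq\theta^{n-i}g_i(x).
\]
So every index $i$ that attains the maximum at $x$ has $r_i(x)<1$, and the corresponding $g_i$ is psh near $x$. By continuity, the other indices do not contribute to $W$ near $x$. Thus $W$ is psh near $x$.
\end{proof}

\section{Bifurcation entropy}\label{bifurcation}

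\subsection{Background on bifurcation currents}
Let now $\hat f(\lambda,z)=(\lambda,f_\lambda(z))$ be a holomorphic family of endomorphisms of $\P^q$ of algebraic degree $d\geq2$, over a complex manifold $\Lambda$ of dimension $m$. Let $\fa=(a_1,\dots,a_k)$ be holomorphic maps $\Lambda\to\P^q$, and write
\[
a_{j,i}(\lambda):=f_\lambda^i(a_j(\lambda)).
\]
We define $d_n$, $B_n$, $N_n$ and the entropies as in the introduction, with the $a_j$ in place of the $c_j$. The entropies are now written $h_\fa$ and $h_{\nu,\fa}$.

Let $\omega$ be the Fubini--Study form, and normalize $\dist$ so that $\P^q$ has diameter $\pi/2$. For $x\in\P^q$, choose unitary coordinates in which $x=[1:0:\dots:0]$, and let $\zeta_x$ be the associated affine chart. On its domain $\{\dist(x,\cdot)<\pi/2\}$,
\begin{equation}\label{FS}
|\zeta_x|=\tan\dist(x,\cdot)\qquad\text{and}\qquad\omega=\tfrac12dd^c\log(1+|\zeta_x|^2).
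\end{equation}

Consider a chart identifying an open subset of $\Lambda$ with a neighborhood of $\overline{2\B}$. We call it \emph{small} if $f_\lambda$ has a homogeneous lift $F_\lambda:\C^{q+1}\to\C^{q+1}$ depending holomorphically on $\lambda$ in the chart, and if there is $0<\eta<1$ such that, for all $\lambda,\lambda'\in2\B$, all $j$ and all $x,y\in\P^q$,
\begin{equation}\label{small}
\begin{gathered}
\dist\big(a_j(\lambda),a_j(\lambda')\big)<\pi/4,\\
\dist(x,y)\leq\eta\ \Longrightarrow\ \dist\big(f_\lambda(x),f_{\lambda'}(y)\big)<\pi/4.
\end{gathered}
\end{equation}
Lifts exist locally, and $\hat f$ is uniformly continuous over compact subsets of $\Lambda$. So any chart centered at a given parameter becomes small when it is shrunk enough and rescaled.

Put $\omega_n:=\sum_j a_{j,n}^*\omega$. The next lemma is classical, see \cite{DF}.

\begin{lemma}\label{current}
The forms $d^{-n}\omega_n$ converge to a positive closed current $T$ on $\Lambda$. In each small chart there are a constant $M$ and continuous functions $u_n$ such that, on $2\B$,
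\[
d^nT=\omega_n+dd^cu_n\quad\text{and}\quad|u_n|\leq M\qquad\text{for all }n\geq0.
\]
\end{lemma}

\begin{proof}
The function $v(\lambda,[Z]):=d^{-1}\log\|F_\lambda(Z)\|-\log\|Z\|$ is smooth and bounded on a neighborhood of $\overline{2\B}\times\P^q$. So the functions $v_i(\lambda):=\sum_jv(\lambda,a_{j,i}(\lambda))$ are uniformly bounded there. They satisfy $d^{-1}\omega_{i+1}=\omega_i+dd^cv_i$, whence
\[
d^{-N}\omega_N=d^{-n}\omega_n+dd^c\sum_{i=n}^{N-1}d^{-i}v_i\qquad(N>n).
\]
Let $N\to\infty$ and take $u_n:=\sum_{i\geq0}d^{-i}v_{n+i}$.
\end{proof}

The current $T$ is the \emph{bifurcation current} of $\fa$, denoted by $T_\fa$ in \cite{DGV}. The case $n=0$ shows that it has a continuous psh potential near $\overline{2\B}$. Fix a Hermitian form $\omega_\Lambda$ on $\Lambda$ and set
\[
\mu_l:=T^l\wedge\omega_\Lambda^{m-l}\qquad(1\leq l\leq m).
\]
The \emph{bifurcation measure} of $\fa$ is $\mu_m=T^m$. By convention, $T^{m+1}=0$.

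\subsection{The upper bound for a $k$-tuple of marked points}

\begin{theorem}\label{upper}
Let $1\leq l\leq m+1$, and let $K$ be a compact set disjoint from $\supp(T^l)$. There is $C>0$ such that
\[
N_n(K,\eps)\leq C\eps^{-2m}\,n^m\,d^{(l-1)n}\qquad(n\geq1,\ 0<\eps\leq1).
\]
In particular, $h_\fa(\hat f,K)\leq(l-1)\log d$.
\end{theorem}

\begin{proof}
Cover $K$ by the balls $\frac12\B$ of finitely many small charts in which $T^l=0$. It is enough to bound the cardinality of a $(d_n,\eps)$-separated set $E\subset\frac12\B$ in one of them. Let $\Omega_n:=\beta+\omega_0+\dots+\omega_{n-1}$.

For $\lambda_0\in E$, put $U:=\B\cap B_n(\lambda_0,\eps/2)$. These sets are pairwise disjoint. Consider the holomorphic embedding $\Phi:U\to\C^{m+nkq}$ whose components are $\lambda-\lambda_0$ and the maps $\zeta_{a_{j,i}(\lambda_0)}\circ a_{j,i}$, for all $j$ and all $i<n$. By \eqref{FS},
\[
|\Phi(\lambda)|\geq\max\big(|\lambda-\lambda_0|,\,d_n(\lambda,\lambda_0)\big),
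\]
so $\{|\Phi|\leq t\}$ is a compact subset of $U$ for $t<\eps/2$. Hence $\Phi(U)$ meets the ball of center $0=\Phi(\lambda_0)$ and radius $\eps/2$ in a closed submanifold. Moreover $dd^c|\zeta_x|^2\leq8\omega$ where $|\zeta_x|\leq1$, so $dd^c|\Phi|^2\leq8\Omega_n$ on $U$. Lelong's inequality gives $\int_U\Omega_n^m\geq(\eps/4)^{2m}$. Summing over $E$,
\[
\card(E)\,(\eps/4)^{2m}\leq\int_\B\Omega_n^m.
\]

Write $T=dd^c\psi$ on $2\B$ and $D_n:=1+d+\dots+d^{n-1}\leq d^n$. By Lemma~\ref{current}, $\Omega_n=dd^c\varphi$ with $\varphi:=D_n\psi+|\lambda|^2-\sum_{i<n}u_i$. Since $|\varphi-D_n\psi|\leq(M+4)n$, Lemma~\ref{CLN} gives
\[
\int_\B\Omega_n^m\leq\int_{2\B}\big(D_nT+(M+4)n\beta\big)^m\leq C\,n^md^{(l-1)n}.
\]
The last inequality holds because only the powers $T^s$ with $s<l$ survive in the binomial expansion.
\end{proof}

\subsection{Metric bifurcation entropy}

\subsubsection{The measure of a dynamical ball}

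\begin{theorem}\label{balls}
For each compact set $K$ there are $C,\eps_0>0$ such that
\[
\mu_l\big(K\cap B_n(\lambda_0,\eps)\big)\leq C\,d^{-ln}\exp\Big(\frac{Cn}{|\log\eps|}\Big)
\]
for all $1\leq l\leq m$, $\lambda_0\in\Lambda$, $n\geq1$ and $0<\eps<\eps_0$.
\end{theorem}

\begin{proof}
Cover $K$ by the balls $\B$ of finitely many small charts, and work in one of them. On $\B$, the form $\omega_\Lambda$ is at most a constant times $\beta$. If $B_n(\lambda_0,\eps)$ meets $\B$, it lies in a dynamical ball of radius $2\eps$ centered at a point of $\B$. So it suffices to bound the mass of $T^l\wedge\beta^{m-l}$ on $\B\cap B_n(\lambda_0,\eps)$ when $\lambda_0\in\B$.

With $\tan(\pi/2)=+\infty$, define continuous functions on $2\B$ by
\begin{gather*}
\rho_{j,i}(\lambda):=\min\Big(1,\ \tan\dist\big(a_{j,i}(\lambda),a_{j,i}(\lambda_0)\big)\Big),\qquad r_i:=\max_j\rho_{j,i},\\
w:=u_n+\tfrac12\sum_j\log(1+\rho_{j,n}^2).
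\end{gather*}
Then $|w|\leq A:=M+k$. On $\{r_i<1\}$, each $\rho_{j,i}$ is the norm of the holomorphic map $\zeta_{a_{j,i}(\lambda_0)}\circ a_{j,i}$, so $\log r_i$ is psh there. By \eqref{FS} and Lemma~\ref{current},
\[
dd^cw=\omega_n+dd^cu_n=d^nT\qquad\text{on }\{r_n<1\}.
\]
Finally, \eqref{small} shows that $r_0<1$ and that $r_i\leq\eta$ implies $r_{i+1}<1$.

Assume $2\eps<\eta$. The open set $U:=\{r_0<2\eps,\dots,r_{n-1}<2\eps\}$ lies in $\{r_n<1\}$. It contains $\B\cap B_n(\lambda_0,\eps)$, since $\min(1,\tan t)\leq2t$. Apply Lemma~\ref{extension} to $(w+A)/(2A)$, with $2\eps$ in place of $\eps$. We get a continuous psh function $W$ on $2\B$ such that
\[
0\leq W\leq\theta^n,\qquad d^nT=2A\,dd^cW\ \text{ on }U,\qquad\text{where }\theta=\frac{\log(1/(2\eps))}{\log(\eta/(2\eps))}.
\]
By Lemma~\ref{CLN},
\[
\int_{\B\cap U}T^l\wedge\beta^{m-l}\leq\Big(\frac{2A}{d^n}\Big)^l\int_\B(dd^cW)^l\wedge\beta^{m-l}\leq8^m(2A)^l\Big(\frac\theta d\Big)^{ln}.
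\]
The constants $A$ and $\eta$ depend only on the chart, and $\theta=1+O(1/|\log\eps|)$ as $\eps\to0$. The theorem follows.
\end{proof}

\subsubsection{The entropy of the bifurcation measure}

\begin{theorem}\label{entropy}
Let $1\leq l\leq m$, and let $K$ be a compact set with $\mu_l(K)>0$. Then $h_{\mu_l,\fa}(\hat f,K)\geq l\log d$. If moreover $K\cap\supp(T^{l+1})=\varnothing$, which always holds for $l=m$, then
\[
h_{\mu_l,\fa}(\hat f,K)=h_\fa(\hat f,K)=l\log d.
\]
\end{theorem}

\begin{proof}
Let $X\subset K$ be any Borel set with $\mu_l(X)>0$. The balls $B_n(\lambda,\eps)$ centered on a maximal $(d_n,\eps)$-separated subset of $X$ cover $X$. So for $\eps<\eps_0$, Theorem~\ref{balls} gives
\[
\mu_l(X)\leq N_n(X,\eps)\cdot C\,d^{-ln}\exp\big(Cn/|\log\eps|\big).
\]
Letting $n\to\infty$ and then $\eps\to0$, we find $h_\fa(\hat f,X)\geq l\log d$. Every set $X$ in Definition~\ref{def:met} has positive measure, so $h_{\mu_l,\fa}(\hat f,K)\geq l\log d$. On the other hand $h_{\mu_l,\fa}(\hat f,K)\leq h_\fa(\hat f,K)$, and Theorem~\ref{upper} gives the second assertion.
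\end{proof}

\begin{remark}
The introduction of \cite{DGV} also requires $\nu(X)<\nu(K)$ in Definition~\ref{def:met}. This changes nothing. The proof treats every $X$ of positive measure, and sets satisfying the extra condition exist because $\mu_l$ has no atom, by Theorem~\ref{balls}.
\end{remark}

The estimate of \cite{DGV} is stated for the balls
\[
\tilde B_n(\lambda,\eps):=B_n(\lambda,\eps)\cap\{d_\Lambda(\cdot,\lambda)<\eps\},
\]
where $d_\Lambda$ is the distance of $\omega_\Lambda$. Apply Theorem~\ref{balls} to a compact neighborhood of $K$. For every $\gamma>0$ we obtain $\eps>0$ and $n_0$ such that
\begin{equation}\label{tilde}
\mu_l\big(\tilde B_n(\lambda,\eps)\big)\leq d^{-ln}e^{\gamma n}\qquad(\lambda\in K,\ n\geq n_0),
\end{equation}
which is that estimate. The parametric version of the Brin--Katok formula \cite{BK} then follows by the argument of \cite{DGV}.

\begin{theorem}
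For $\mu_m$-almost every $\lambda$,
\[
\lim_{\eps\to0}\liminf_{n\to\infty}\frac{-\log\mu_m(\tilde B_n(\lambda,\eps))}{n}
=\lim_{\eps\to0}\limsup_{n\to\infty}\frac{-\log\mu_m(\tilde B_n(\lambda,\eps))}{n}=m\log d.
\]
\end{theorem}

\begin{proof}
By \eqref{tilde}, the first limit is at least $m\log d$. Now fix $0<\eps\leq1$ and a compact set $P$ of $d_\Lambda$-diameter less than $\eps$. Consider the closed set
\[
X_n:=\big\{\lambda\in P\,;\ \mu_m(\tilde B_n(\lambda,\eps))\leq n^{-m-2}d^{-mn}\big\}.
\]
By Theorem~\ref{upper}, it is covered by $O(n^md^{mn})$ balls $\tilde B_n(\lambda,\eps)$ centered in $X_n$. So $\mu_m(X_n)=O(n^{-2})$, and almost every point of $P$ lies in only finitely many $X_n$. Using countably many $\eps$ and $P$, we see that the second limit is at most $m\log d$ almost everywhere.
\end{proof}

\subsection{Families of rational maps}
Take $q=1$ and $\fa=(c_1,\dots,c_{2d-2})$. Then $T=T_\bif$ and $\mu_m=\mu_\bif$.

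Theorem~\ref{A} is Theorem~\ref{upper}, its first assertion being the case $l=m+1$. Theorem~\ref{C} and the first assertion of Theorem~\ref{B} are the case $l=m$ of Theorems~\ref{balls} and~\ref{entropy}. If $\mu_\bif\neq0$, some compact set has positive measure, and taking suprema over compact sets completes the proof of Theorem~\ref{B}. \qed
\medskip

When the critical points are not marked, the entropy is defined in \cite{DGV} on a smooth branched cover over which they are. The theorems apply to that cover.

\section{Entropy in several complex variables}\label{higher}

The two applications below are also treated in \cite{DGV}, by means of Yomdin's theorem.

\subsection{The Green measure of a H\'enon map}
Let $f$ be a H\'enon map of $\C^2$ of degree $d\geq2$. Its Green functions $G^\pm$ are continuous, nonnegative and psh, and $G^\pm\circ f^{\pm1}=d\,G^\pm$. The measure $\mu:=dd^cG^+\wedge dd^cG^-$ is an invariant probability measure with compact support $J$ \cite{BS1}. Bedford and Smillie \cite{BS3} proved that $h_\mu(f)=\log d$. We reprove the half of this result which relied on Yomdin's theorem.

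\begin{theorem}[\cite{BS3}]
One has $h_\mu(f)\geq\log d$.
\end{theorem}

\begin{proof}
Let $A>0$ bound $G^\pm$ on the $1$-neighborhood of $J$. For $x\in J$, define on the ball $\{|y-x|<1\}$
\[
r_i^\pm(y):=\min\big(1,|f^{\pm i}(y)-f^{\pm i}(x)|\big),\qquad w^\pm:=\min\big(1,\,G^\pm\circ f^{\pm n}/A\big).
\]
On $\{r_n^\pm<1\}$ we have $w^\pm=d^nG^\pm/A$. By uniform continuity of $f^{\pm1}$ near $J$, Lemma~\ref{extension} applies for each sign, with some $\eta<1/2$ independent of $x$ and $n$. For $\eps<\eta$, it gives continuous psh functions $0\leq W^\pm\leq\theta^n$ which equal $d^nG^\pm/A$ on
\[
U:=\big\{y\,;\ |f^i(y)-f^i(x)|<\eps\text{ for }|i|<n\big\}.
\]
Lemma~\ref{CLN}, rescaled and applied to $W^++W^-$, gives $\mu(U)\leq C(\theta/d)^{2n}$ with $C$ independent of $x$ and $n$.

Let $\mathcal P$ be a finite Borel partition of $J$ into sets of diameter less than $\eps$. Every atom of $\bigvee_{|i|<n}f^{-i}\mathcal P$ lies in such a set $U$. So this partition has entropy at least $2n\log(d/\theta)-\log C$, and $h_\mu(f)\geq\log(d/\theta)$. Finally, $\theta\to1$ as $\eps\to0$.
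\end{proof}

\subsection{Trace measures of Green currents}
Let $f$ be an endomorphism of $\P^q$ of degree $d\geq2$. Take $\Lambda=\P^q$, the constant family $f_\lambda=f$, and the single marked point $a_1(\lambda)=\lambda$. Then $d_n$ is the Bowen distance of $f$, and $T$ is its Green current. Theorem~\ref{balls} with $K=\P^q$ reads
\[
(T^l\wedge\omega^{q-l})\big(B_n(x,\eps)\big)\leq C\,d^{-ln}\exp\big(Cn/|\log\eps|\big)
\]
for all $x\in\P^q$, $n\geq1$ and $\eps<\eps_0$. By Theorem~\ref{entropy}, the measure $T^l\wedge\omega^{q-l}$ has entropy at least $l\log d$ in every compact set that it charges, with equality when that set avoids $\supp(T^{l+1})$.

\end{document}
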